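\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WF}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\md}{\ \mathrm{mod}\ }

\begin{document}
\title{Capacity of Sampled Gaussian Channels\\ at Incommensurate Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known capacity formulas for Gaussian channels sampled by filter and
modulation banks require all sampling and modulating frequencies to be
commensurate. We determine the capacity for arbitrary frequencies, with no
invertibility condition on the sampler and no decay condition on the impulse
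responses. It is given by water-filling over the spectrum of an infinite
aliasing matrix. The formula holds for almost every phase of the clocks, and for
every phase in a class that includes all filter banks and all periodic samplers.
An example shows that exceptional phases do occur. We then find the optimal
sampler for every choice of frequencies, and express its capacity through a
minimum cut. In particular, one modulated branch with any irrational frequency
ratio attains the best capacity possible at its sampling rate. Finally, we bound
the loss of $M$-branch filter banks uniformly over all channels. The worst-case
relative loss is of exact order $M^{-1/3}$ when the branches share one rate, and
is $O(1/M)$ when their rates may differ.
\end{abstract}

\section{Introduction}

Water-filling over frequency gives the capacity of a continuous-time Gaussian
channel whose entire output is available to the receiver \cite{Gal}. A receiver
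that samples below the Nyquist rate sees only an aliased output, and capacity
then depends on its front end. This dependence is understood when the front end
is periodic, so that its sampling and modulating frequencies are multiples of
one common frequency. Two independent clocks will typically violate this
condition. We are thus led to three questions: (1) what is the capacity of a
sampler whose frequencies are arbitrary; (2) which filters and waveforms are
best for a given set of frequencies; (3) how many branches are needed to come
close to the best possible capacity on every channel.

\subsection{Related Work}

Chen, Eldar and Goldsmith \cite{CEG} derived the capacity under a single filter,
a filter bank, and a bank of modulators and filters
\cite[Theorems 2, 4, 6]{CEG}. They assume equal branch rates, a rational ratio
between the modulating and sampling frequencies, a right-invertible sampler, and
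a decaying impulse response. They found the optimal equal-rate filter bank. For
modulation banks they gave an upper bound, which they attained for one branch,
piecewise flat channels and an integer ratio of periods. They also pointed out
that an irrational ratio makes the aliased frequencies dense.

In \cite{CGE}, the same authors extended the formula to general periodic
samplers. For a wide class of right-invertible aperiodic samplers of rate $f_s$,
they proved an upper bound $C_{\rm u}(f_s)$, obtained by water-filling over the
best frequency set of measure $f_s$. They reach this bound with samplers whose
rates and periods are designed for the channel. No formula is given for the
capacity of a particular aperiodic sampler, and they caution that the defining
limit might not exist. Kipnis \emph{et al.} \cite{KGEW} studied the analogous
source coding problem, including the limit of many branches for a fixed
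spectrum. Shlezinger \emph{et al.} \cite{SADE} treated asynchronous sampling of
a memoryless channel with cyclostationary noise, through a limit inferior of
synchronous approximations. Asynchronous multirate sampling has also been
proposed for recovering multiband signals \cite{RLH}.

Our proofs borrow from three other areas. The aliasing matrix and its trace are
modelled on the density of states of almost periodic operators \cite{Shu} and on
Aubry duality \cite{GJLS}. The use of finitely supported null vectors follows
\cite{Elek,LV}. The optimal samplers rest on transversal matroids and their
generic matrices \cite{EF,Edm}; measurable matroids are developed in
\cite{Lov,BIS}. Second moments of random dilations appear in \cite{AP}. One of
our lower bounds adapts a construction of Green and Ruzsa \cite{GR}, which has
recently been applied to linear hashing \cite{BCKKW}.

\subsection{Contribution}

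\begin{itemize}
\item \textbf{A given sampler.} Theorem \ref{thm:cap} gives the capacity for all
sampling and modulating frequencies. It contains the three formulas of
\cite{CEG} and removes their invertibility and decay hypotheses. In full
generality it excludes a null set of clock phases, and Proposition \ref{prop:ex}
shows that this is unavoidable.
\item \textbf{Optimal samplers.} Theorem \ref{thm:opt} gives the largest capacity
for any prescribed frequencies, together with real filters and waveforms that
attain it. The bound of \cite{CEG} for modulation banks turns out to be tight
for every channel and every rational ratio. For an irrational ratio the optimum
is exactly $C_{\rm u}(f_s)$.
\item \textbf{The number of branches.} Theorem \ref{thm:loss} shows that
guaranteeing a fraction $1-\epsilon$ of $C_{\rm u}(f_s)$ on every channel takes
$\Theta(\epsilon^{-3})$ filters of equal rate, whereas $O(\epsilon^{-1})$
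filters of unequal rates suffice. For unequal rates our upper and lower bounds
do not match.
\end{itemize}

\subsection{Organization}

Section \ref{sec:pre} sets up the model. Sections
\ref{sec:cap}--\ref{sec:loss} state and discuss the three theorems, and the
appendices contain the proofs. Table \ref{tab} lists the main notation.

\begin{table}[h]
\caption{Notation}\label{tab}\centering
\begin{tabular}{ll}
$\gamma(f)$ & $|H(f)|^2/\mathcal S_\eta(f)$\\
$f_i,\ g_i,\ f_s$ & sampling and modulating frequencies of branch $i$; total
rate $\sum_i f_i$\\
$\Gamma_i,\ \Gamma$ & the groups $f_i\Z+g_i\Z$ and $\Gamma_1+\dots+\Gamma_M$\\
$|A|,\ \#X$ & Lebesgue measure; cardinality\\
$A\md r$ & image of $A$ in the circle $\R/r\Z$ of length $r$
\end{tabular}
\end{table}

\section{Preliminaries: Channel and Samplers}\label{sec:pre}

\subsection{Capacity Definition}

The real input $x$ is supported on $(0,T]$ and satisfies
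$\E\int|x|^2\le PT$, where $P>0$. The channel output is $h*x+\eta$, where $\eta$
is stationary Gaussian noise of spectral density $\mathcal S_\eta$. Let
$h_\eta$ have Fourier transform $H/\sqrt{\mathcal S_\eta}$, and let
$\gamma=|H|^2/\mathcal S_\eta$. Where $\mathcal S_\eta=0$ we require $H=0$ and
take both ratios to be zero. Our only assumption on the channel is that $\gamma$
is bounded and integrable, as in the Nyquist-rate theorem
\cite[Theorem 8.5.1]{Gal}. We discard the trivial case $\gamma=0$.

Let $C_T$ be $1/T$ times the supremum of the mutual information between $x$ and
the samples taken during $(0,T]$. As in \cite{CEG}, the \emph{sampled capacity}
is $\lim_{T\to\infty}C_T$.

Suppose that a family of parallel Gaussian channels has $N(\lambda)$ members per
unit time with gain above $\lambda$. Its water-filling capacity is
\begin{equation}\label{eq:wf}
\WF(N)=\frac12\int_{1/\nu}^\infty N(\lambda)\frac{\dd\lambda}{\lambda},
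\qquad\text{where}\qquad
\int_{1/\nu}^\infty N(\lambda)\frac{\dd\lambda}{\lambda^2}=P,
\end{equation}
and $\WF(0)=0$. Differentiating in $\nu$ shows that
\begin{equation}\label{eq:dual}
\WF(N)=\inf_{\nu>0}\Big\{\frac P{2\nu}
+\int_{1/\nu}^\infty\frac{\nu\lambda-1}{2\nu\lambda^2}N(\lambda)\dd\lambda\Big\},
\end{equation}
so $\WF$ is monotone in $N$. The Nyquist-rate capacity corresponds to
$N(\lambda)=|\{\gamma>\lambda\}|$. The bound $C_{\rm u}(f_s)$ of \cite{CGE}
corresponds to $N(\lambda)=\min\{|\{\gamma>\lambda\}|,f_s\}$.

\subsection{Sampling Mechanisms}

The sampler has $M$ branches. Branch $i$ applies a real filter $P_i(f)$,
multiplies by a real waveform $q_i(t)=\sum_u c_i^ue^{j2\pi ug_it}$, applies a
real filter $S_i(f)$, and samples at the times $n/f_i$. The frequencies $f_i>0$
and $g_i\ge0$ are arbitrary. The value $g_i=0$ stands for a branch without a
modulator ($q_i=1$). The response of the branch to the whitened channel output is
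\begin{equation}\label{eq:Phi}
\Phi_i(f,t)=\sqrt{\mathcal S_\eta(f)}\,P_i(f)\sum_u c_i^uS_i(f+ug_i)e^{j2\pi ug_it}.
\end{equation}
We assume that \eqref{eq:Phi} is the Fourier series of a continuous periodic map
$t\mapsto\Phi_i(\cdot,t)\in L^2(\R)$. This says only that the noise being
sampled has finite variance and is mean-square continuous. It holds, for
example, if $P_i\sqrt{\mathcal S_\eta}\in L^2$, $q_i$ is bounded and $S_i$ has an
integrable impulse response.

A \emph{phase} is a homomorphism $\theta$ from $\Gamma$ to the unit circle. Since
$\Gamma\cong\Z^d$ for some $d$, the phases form a torus $\Theta$, which carries
the uniform probability measure. At phase $\theta$, the coefficient $c_i^u$ is
multiplied by $\theta(ug_i)$, and branch $i$ samples at the times $t$ for which
$\theta(f_i)e^{j2\pi f_it}=1$. The sampler first described has $\theta=1$. If the
nonzero frequencies are rationally independent, choosing $\theta$ amounts to
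choosing the offset of each clock freely.

\section{A Given Sampler with Arbitrary Rates}\label{sec:cap}

\subsection{Main Results}

For $\omega\in\Gamma/f_i\Z$, let
\[
G_{i,\omega}(f)=\sqrt{\mathcal S_\eta(f)}\,P_i(f)
\sum_{u:\ ug_i\equiv\omega\md f_i}c_i^uS_i(f+ug_i).
\]
An infinite sum is understood as a Ces\`aro sum in $L^2$. It converges by
Fej\'er's theorem, applied to an average of translates of $\Phi_i$. The
\emph{aliasing matrix} $F(f)$ has rows indexed by the pairs $(i,\omega)$, columns
indexed by $\xi\in\Gamma$, and entries
\[
F(f)_{(i,\omega),\xi}=G_{i,\omega-\xi}(f+\xi).
\]
Its rows lie in $\ell^2(\Gamma)$ for almost every $f$ (see Lemma \ref{lem:dual}).
Let $\Pi(f)$ be the orthogonal projection onto the closed span of the conjugated
rows. Define
\begin{equation}\label{eq:N}
D(f)=\operatorname{diag}\big(\gamma(f+\xi)\big)_{\xi\in\Gamma},\qquad
W=D^{1/2}\,\Pi\,D^{1/2},\qquad
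N(\lambda)=\int_\R\big[\one_{(\lambda,\infty)}(W(f))\big]_{0,0}\dd f .
\end{equation}
Here $\one_{(\lambda,\infty)}(W(f))$ is a spectral projection of the bounded
operator $W(f)$.

\begin{theorem}\label{thm:cap}
For almost every phase, the sampled capacity exists and equals $\WF(N)$, with $N$
given by \eqref{eq:N}. The same is true for every phase if either of the
following holds:
\begin{enumerate}
\item[(a)] $\int_\R\Pi(f)_{0,0}\dd f=f_s$;
\item[(b)] in each branch, $g_i/f_i$ is rational, or $q_i$ is a trigonometric
polynomial, or $S_i$ has bounded support.
\end{enumerate}
\end{theorem}

Condition (b) covers every filter bank, whatever its rates, and every periodic
sampler of the above form. In the periodic case $\Gamma=\delta\Z$, the matrix $F$
has $f_s/\delta$ rows, and $\Pi=F^*(FF^*)^\dagger F$. Then $N(\lambda)$ is the
integral over $[0,\delta)$ of the number of eigenvalues of
$(FF^*)^{\dagger/2}FDF^*(FF^*)^{\dagger/2}$ that exceed $\lambda$. This recovers
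\cite[Theorems 2, 4, 6]{CEG}, with a pseudo-inverse in place of the inverse. In
that case (a) says that $F(f)$ is right-invertible for almost every $f$, so (a)
is the aperiodic counterpart of the hypothesis made in \cite{CEG}.

One might hope that (a) and (b) could be dropped. They cannot.

\begin{prop}\label{prop:ex}
There are a channel and a single-branch sampler, with continuous, bounded and
integrable impulse responses and a smooth periodic waveform, for which $C_T$ has
no limit at the phase $\theta=1$.
\end{prop}

The proofs are in Appendices \ref{app:cap} and \ref{app:ex}.

\subsection{Approximate Analysis}

The following picture is only an interpretation. Modulation and sampling move a
frequency $f$ within the coset $f+\Gamma$. Each coset therefore behaves like a
MIMO channel, with inputs $f+\xi$ and outputs $f+\omega\md f_i$. Because the
noise enters before the sampler, whitening replaces $F(f)$ by the projection
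$\Pi(f)$. If $\Gamma$ is discrete, we count the eigenvalues of each MIMO channel
and integrate over one period. If $\Gamma$ is dense, there is no period to
integrate over. We instead credit each input frequency with its own share of the
eigenvalues, namely the diagonal entry in \eqref{eq:N}, and integrate over all
inputs.

\subsection{Proof Sketch}

The inverse covariance matrix of the samples may be arbitrarily large, so we
avoid it and work with the projection onto the sampling functions in $(0,T]$. We
average this projection along the time axis and pass to a weak limit $Q$.
Semicontinuity gives $Q\ge\Pi$ at every phase. The reverse inequality comes from
the ergodic theorem in general, from a dimension count under (a), and from
finitely supported null vectors under (b). Since the weak limit is then itself a
projection, the convergence is strong, and all moments of the channel
eigenvalues converge.

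\section{Optimal Samplers for Given Rates}\label{sec:opt}

\subsection{Main Results}

For a set $A\subset\R$ of finite measure, define
\begin{equation}\label{eq:rho}
\rho(A)=\inf_{A'\subset A}\Big\{|A\setminus A'|
+\sum_{i=1}^M\big|(A'+\Gamma_i)\md f_i\big|\Big\},
\end{equation}
where $A'$ ranges over Borel sets. This is a minimum cut. Each input frequency is
either removed directly, or blocked by removing all the output frequencies that
it can reach.

\begin{theorem}\label{thm:opt}
Fix the frequencies $f_i$ and $g_i$. Let
$N^*(\lambda)=\rho(\{\gamma>\lambda\})$ and $C^*=\WF(N^*)$. For all filters, all
waveforms and all phases, $\limsup_TC_T\le C^*$. Moreover, there are real filters
and waveforms whose sampled capacity equals $C^*$ at every phase.
\end{theorem}

The proof is in Appendix \ref{app:opt}. Two special cases follow by evaluating
\eqref{eq:rho}.

\begin{corollary}\label{cor}
(i) Suppose that $f_i=a\delta$ and $g_i=b\delta$ for all $i$, with $a,b$ coprime.
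Then
\begin{equation}\label{eq:equal}
\rho(A)=\int_0^\delta\min\big\{aM,\ \#(A\cap(f+\delta\Z))\big\}\dd f .
\end{equation}
Hence the upper bound of \cite[Corollary 1]{CEG} is attained for every channel.

(ii) If every ratio $g_i/f_i$ is irrational, then $C^*=C_{\rm u}(f_s)$. This
includes $M=1$.
\end{corollary}

\begin{IEEEproof}
In (i), minimize separately on each coset of $\delta\Z$. In (ii), each $\Gamma_i$
is dense, so $A'+\Gamma_i$ has full measure whenever $|A'|>0$. Thus
$\rho(A)=\min\{|A|,f_s\}$.
\end{IEEEproof}

\subsection{Discussion and Example}

The optimal sampler passes a symmetric set $B$ with
$|B\cap\{\gamma>\lambda\}|=N^*(\lambda)$ and rejects everything else. For a
filter bank, $B$ is chosen greedily in order of decreasing SNR, and the branch
filters are explicit all-pass filters restricted to $B$. Thus the construction
allows aliasing inside $B$, and makes it reversible.

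\begin{example}\label{ex}
Let $f_s=1$, let $n$ be odd, and let $\gamma$ be the indicator of the union $A$
of $n$ intervals of length $1/n$ centered at the integers $l$ with $|l|<n/2$. A
bank of $M\le n$ filters of rate $1/M$ has $\rho(A)=M/n$. One modulated branch
with $g_1=b/a$ in lowest terms and $a\le n$ has $\rho(A)=a/n$. Any irrational
$g_1$ gives $\rho(A)=1$. Since $C^*=\frac\rho2\log(1+P/\rho)$ here, the optimal
capacity is discontinuous in the modulating frequency.
\end{example}

\section{The Number of Branches}\label{sec:loss}

\subsection{Main Results}

We now consider banks without modulators. By Example \ref{ex}, $M$ filters of
rate exactly $f_s/M$ can lose almost all of $C_{\rm u}(f_s)$, however large $M$
is. We therefore let the designer choose the rates, subject to
$\sum_if_i\le f_s$, and define the worst-case relative loss
\[
\epsilon_M=\sup_{\gamma,P,f_s}\Big(1-\sup_{\text{rates}}\frac{C^*}{C_{\rm u}(f_s)}\Big).
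\]
We write $\epsilon_M^{\rm eq}$ when the inner supremum is over $M$ equal rates,
and $\epsilon_M^{\rm any}$ when it is over at most $M$ arbitrary rates.

\begin{theorem}\label{thm:loss}
There are absolute constants $c_1,c_2>0$ such that, for all sufficiently large
$M$,
\[
c_1M^{-1/3}\le\epsilon_M^{\rm eq}\le7M^{-1/3},\qquad
M^{-c_2\log\log M}\le\epsilon_M^{\rm any}\le\frac{14}{M-1}.
\]
The upper bounds hold for all $M\ge2$.
\end{theorem}

The proof is in Appendix \ref{app:loss}.

\subsection{Discussion}

The bounds do not depend on the bandwidth, the number of subbands, the smoothness
of the channel or the SNR. With equal rates, lowering the total rate by a
fraction up to $\kappa$ costs $\kappa$ directly. In return, it offers enough
choice to spread the aliases evenly, up to an error $(M\kappa)^{-1/2}$. The two
costs balance at $\kappa=M^{-1/3}$. With unequal rates the total rate need not be
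lowered at all, and frequencies that collide in one branch can be separated in
another. The rates used in the proof are almost surely incommensurate when
$M\ge4$, so this gain lies outside the reach of the periodic formulas.

\section{Conclusions and Future Work}

The capacity formula for filter and modulation banks, and the optimal design of
such banks, extend to all sampling and modulating frequencies. Incommensurate
clocks can be a real advantage. They let one modulated branch attain
$C_{\rm u}(f_s)$, and they reduce the worst-case loss of a filter bank from order
$M^{-1/3}$ to at most order $1/M$.

We have not determined the exact order of $\epsilon_M^{\rm any}$. Our lower bound
comes from a small set containing a long arithmetic progression of every
difference, which suggests a link with the arithmetic Kakeya problem \cite{GR}.
Also, as in \cite{CEG}, the samples are exact, and we make no claim that the
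optimal samplers are well conditioned. Their behavior under quantization remains
to be studied.

\appendices

\section{Proof of Theorem \ref{thm:cap}}\label{app:cap}

We first collect some facts on the trace in \eqref{eq:N}. We then identify the
span of all sampling functions with $\Pi$, and compare it with the span over a
finite window. The last step is the convergence of the eigenvalues. All spaces
are complexified, which does not change the eigenvalues of real operators.

\subsection{Preliminaries on Covariant Matrices}

A \emph{field} is a bounded measurable map $f\mapsto X(f)$ into the operators on
$\ell^2(\Gamma)$ such that
$X(f+\zeta)_{\xi,\xi'}=X(f)_{\xi+\zeta,\xi'+\zeta}$ for all $\zeta\in\Gamma$.
Fields that agree almost everywhere are identified. The matrices $D$, $\Pi$ and
$W$ are fields, and so is $\one_A=\operatorname{diag}(\one_A(f+\xi))$. For
$X\ge0$, put $\tau(X)=\int X(f)_{0,0}\dd f$. By covariance, $\tau(X)=0$ forces
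every diagonal entry to vanish, and hence $X=0$.

\begin{lem}\label{lem:tr}
Let $\Pi_1,\Pi_2$ be fields of orthogonal projections. If some field maps
$\ran\Pi_1$ injectively into $\ran\Pi_2$ for almost every $f$, then
$\tau(\Pi_1)\le\tau(\Pi_2)$. Also, the projection $\Pi_1\vee\Pi_2$ onto the
closed sum of the ranges satisfies
$\tau(\Pi_1\vee\Pi_2)\le\tau(\Pi_1)+\tau(\Pi_2)$.
\end{lem}

\begin{IEEEproof}
Every field $U$ satisfies
\[
\tau(U^*U)=\sum_\xi\int|U(f)_{\xi,0}|^2\dd f
=\sum_\xi\int|U(f+\xi)_{0,-\xi}|^2\dd f=\tau(UU^*).
\]
If $X$ is the injective field, the partial isometry $U$ in the polar
decomposition of $X\Pi_1$ is a field with $U^*U=\Pi_1$ and $UU^*\le\Pi_2$. For
the second claim, note that $\Pi_2$ is injective on the range of
$\Pi_1\vee\Pi_2-\Pi_1$.
\end{IEEEproof}

We write $\Pi_A$ for the projection onto the closed span of the conjugated rows
of $F\one_A$. We write $\Pi'$ for the projection onto the orthogonal complement of
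the \emph{finitely supported} null vectors of $F$. Clearly $\Pi\le\Pi'$.

\subsection{From Time to Frequency}

Let $e_t\in\Theta$ be the phase $\xi\mapsto e^{j2\pi\xi t}$, and let $U_t$ denote
delay by $t$. Every nontrivial character of $\Theta$ has mean zero along the flow
$\theta\mapsto\theta e_t$. Hence the flow is ergodic, and every orbit is
equidistributed.

Put $\Psi_i(f;\theta)=\Phi_i(f,t')$, where $e^{j2\pi g_it'}=\theta(g_i)$. This is
a continuous $L^2$-valued function on $\Theta$. Let
$\Theta_i=\{\sigma\in\Theta:\sigma(f_i)=1\}$, whose dual group is
$\Gamma/f_i\Z$. The functions $G_{i,\omega}$ are the Fourier coefficients of
$\Psi_i$ restricted to $\Theta_i$, so $\sum_\omega\|G_{i,\omega}\|_2^2<\infty$.

At phase $\theta$, branch $i$ samples at the times $s$ with
$\theta e_s\in\Theta_i$. For a whitened output $y$, the sample is
\[
\langle y,\varphi^\theta_{i,s}\rangle
=\int\hat y(f)\Psi_i(f;\theta e_s)e^{j2\pi fs}\dd f .
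\]
These sampling functions satisfy
$U_t\varphi_{i,s}^{\theta e_t}=\varphi_{i,s+t}^\theta$. Let $E(\theta)$ be the
projection in $L^2(\R)$ onto their closed span. It acts pointwise in $\theta$ on
$\mathcal H=L^2(\Theta;L^2(\R))$, and we call the resulting projection $E$.

Given $v\in\mathcal H$, expand its spectrum as
$\hat v(\theta,f)=\sum_\xi v_\xi(f)\theta(\xi)$, and set
$\tilde v(f)_\xi=v_\xi(f+\xi)$. The map $v\mapsto\tilde v$ is unitary from
$\mathcal H$ onto $L^2(\R;\ell^2(\Gamma))$, and we use it to identify the two
spaces.

\begin{lem}\label{lem:dual}
The rows of $F(f)$ lie in $\ell^2(\Gamma)$ for almost every $f$, and $E$ acts as
$\tilde v(f)\mapsto\Pi(f)\tilde v(f)$.
\end{lem}

\begin{IEEEproof}
The squared norm of row $(i,\omega)$ is $f_i$-periodic in $f$, and its integral
over a period is $\sum_{\omega'}\|G_{i,\omega'}\|_2^2<\infty$. This gives the
first claim.

For any half-open interval $I$ of length $1/f_i$, the map
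$(\sigma,s)\mapsto\sigma e_{-s}$ is a bijection from $\Theta_i\times I$ to
$\Theta$ that preserves measure up to a constant. Therefore $Ev=0$ if and only if,
for every $i$,
\[
Z_i(\sigma,s)=\int\hat v(\sigma e_{-s},f)\Psi_i(f;\sigma)e^{j2\pi fs}\dd f
\]
vanishes almost everywhere on $\Theta_i\times\R$. If $v$ is a trigonometric
polynomial in $\theta$, the $\omega$th Fourier coefficient of $Z_i(\cdot,s)$ is
\[
\sum_\xi\int v_\xi(f)G_{i,\omega-\xi}(f)e^{j2\pi(f-\xi)s}\dd f
=\int\big(F(f)\tilde v(f)\big)_{(i,\omega)}e^{j2\pi fs}\dd f .
\]
Both this coefficient and the last expression depend continuously on
$v\in\mathcal H$ as tempered distributions in $s$. For the former this is because
$\Psi_i$ is bounded in $L^2$, and for the latter it follows from the bound on the
row norm. So they agree for all $v$. Hence $Ev=0$ if and only if $F\tilde v=0$
almost everywhere, and the projections $E$ and $\Pi$ have the same kernel.
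\end{IEEEproof}

\subsection{Limits of Finite Windows}

Fix a phase $\theta_0$. Let $E_T$ project onto the span of its sampling functions
with times in $(0,T]$, so that $\operatorname{rank}E_T\le f_sT+M$. Let
$\mathcal C\subset\mathcal H$ be the dense subspace of continuous maps
$\Theta\to L^2(\R)$, and let $\mathcal H_T=L^2([0,T],\mathrm dt/T;L^2(\R))$.
Operators on $L^2(\R)$ act on $\mathcal H_T$ pointwise in $t$. For
$v\in\mathcal C$, define $J_Tv\in\mathcal H_T$ by
\[
(J_Tv)(t)=U_tv(\theta_0e_t).
\]
By equidistribution, $\langle J_Tv,J_Tw\rangle\to\langle v,w\rangle$. Since
$\mathcal C$ is separable in the uniform norm, every sequence $T\to\infty$ has a
subsequence along which
\begin{equation}\label{eq:Q}
\langle E_TJ_Tv,J_Tw\rangle\to\langle Qv,w\rangle\qquad(v,w\in\mathcal C)
\end{equation}
for some operator $0\le Q\le I$ on $\mathcal H$. We call $\theta_0$
\emph{regular} if every such $Q$ equals $\Pi$.

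\begin{lem}\label{lem:Q}
Every $Q$ is a field with $\Pi\le Q\le\Pi'$ and $\tau(Q)\le f_s$. Almost every
phase is regular. Every phase is regular if $\tau(\Pi)=f_s$ or if $\Pi'=\Pi$.
\end{lem}

\begin{IEEEproof}
\emph{Lower bound.} For $v\in\mathcal C$, let $d_R(\theta)$ be the squared
distance from $v(\theta)$ to the span of the $\varphi^\theta_{i,s}$ with $|s|<R$.
Each sampling time in this open interval moves continuously with $\theta$, and so
does its sampling function. Hence $d_R$ is bounded and upper semicontinuous. For
$R\le t\le T-R$ we have $\|(I-E_T)(J_Tv)(t)\|^2\le d_R(\theta_0e_t)$.
Equidistribution gives $\langle(I-Q)v,v\rangle\le\int_\Theta d_R$. As
$R\to\infty$, the right side decreases to $\|(I-E)v\|^2$. Thus $Q\ge\Pi$.

\emph{Upper bound.} Suppose that $\Pi'v=0$. For a finite set
$\Lambda\subset\Gamma$, project $\tilde v(f)$ onto the null vectors of $F(f)$
supported in $\Lambda$, and call the result $\tilde w(f)$. Then $w\to v$ as
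$\Lambda\uparrow\Gamma$. Each $w$ is a trigonometric polynomial in $\theta$ with
$Ew=0$. By continuity, $w(\theta)$ is orthogonal to all sampling functions at
\emph{every} phase $\theta$. So $E_TJ_Tw=0$, which gives $Qw=0$ and then $Qv=0$.
Thus $Q\le\Pi'$.

\emph{Trace.} The unitary map $v(\theta)\mapsto U_sv(\theta e_s)$ shifts $J_Tv$ by
$s$ in the variable $t$. It therefore preserves the limit \eqref{eq:Q} and
commutes with $Q$. On $\tilde v$ it acts as multiplication by $e^{-j2\pi fs}$.
Since $s$ is arbitrary, $Q$ acts as multiplication by an operator-valued function
$Q(f)$. Multiplication by $\theta(\zeta)$ changes $(J_Tv)(t)$ by a unimodular
scalar, so it also commutes with $Q$. It sends $\tilde v(f)_\xi$ to
$\tilde v(f+\zeta)_{\xi-\zeta}$, which shows that $Q$ is a field.

Now let $v$ be independent of $\theta$, with spectrum $\one_{[-L,L]}$. For an
orthonormal basis $(b_l)$ of $\ran E_T$, Plancherel's theorem gives
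\[
\|E_TJ_Tv\|^2\le\frac1T\sum_l\int_\R|\langle U_tv,b_l\rangle|^2\dd t
\le f_s+\frac MT .
\]
Hence $\int_{-L}^LQ(f)_{0,0}\dd f\le f_s$ for all $L$.

\emph{Regularity.} If $\Pi'=\Pi$, then $Q=\Pi$ by the two bounds. If
$\tau(\Pi)=f_s$, then $\tau(Q-\Pi)=0$, and again $Q=\Pi$. In general,
$E_T\le E(\theta_0)$ gives
\[
\|E_TJ_Tv\|^2\le\frac1T\int_0^T\|E(\theta_0e_t)v(\theta_0e_t)\|^2\dd t .
\]
By Birkhoff's theorem, for almost every $\theta_0$ the right side tends to
$\|Ev\|^2$ for all $v$ in a countable dense subset of $\mathcal C$. For these
phases $Q\le\Pi$.
\end{IEEEproof}

\begin{lem}\label{lem:fin}
Under condition (b), $\Pi'=\Pi$.
\end{lem}

\begin{IEEEproof}
Let $A=[-L,L]$. By (b), only finitely many of the functions
$G_{i,\omega}\one_A$ are nonzero. So each column of $F\one_A$ has a bounded
number of nonzero entries. If columns $\xi,\xi'$ are nonzero in a common row of
branch $i$, then $|\xi-\xi'|\le2L$, and $\xi-\xi'$ lies in one of finitely many
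cosets of $f_i\Z$. Thus $\xi-\xi'$ belongs to a fixed finite subset of $\Gamma$.

Let $\Lambda$ be a large cube in $\Gamma\cong\Z^d$, and let $n(f)$ be the rank of
the columns of $F(f)\one_A$ indexed by $\Lambda$. Linear relations among these
columns are finitely supported null vectors of $F$. Therefore
\[
\sum_{\xi\in\Lambda}\one_A(f+\xi)\,\Pi'(f)_{\xi,\xi}\le n(f).
\]
The rows of $F\one_A$ supported inside $\Lambda$ span a space of dimension at
most $\sum_{\xi\in\Lambda}\Pi_A(f)_{\xi,\xi}$. Every other row that meets
$\Lambda$ meets a column $\xi$ with $f+\xi\in A$ at bounded distance from the
boundary of $\Lambda$. So the number of these other rows has integral
$o(\#\Lambda)$ over $f\in\R$. Integrating, dividing by $\#\Lambda$ and letting the
cube grow, we obtain $\int_A\Pi'(f)_{0,0}\dd f\le\tau(\Pi_A)$.

If $v\in\ran\Pi_A$ and $\Pi v=0$, then $F\one_Av=Fv=0$, so $v=0$. Lemma
\ref{lem:tr} gives $\tau(\Pi_A)\le\tau(\Pi)$. Letting $L\to\infty$ yields
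$\tau(\Pi')\le\tau(\Pi)\le f_s<\infty$. Since $\Pi\le\Pi'$, the two are equal.
\end{IEEEproof}

\subsection{Capacity via Convergence of the Eigenvalues}

By Lemmas \ref{lem:Q} and \ref{lem:fin}, it remains to prove the formula at a
regular phase. Let $K$ denote convolution with $h_\eta$, and $\chi_T$
multiplication by $\one_{(0,T]}$. The samples are linearly equivalent to the
projection under $E_T$ of $Kx$ plus white noise. The capacity theorem for
parallel channels \cite[Theorem 7.5.1]{Gal} gives $C_T=\WF(N_T)$, where
$TN_T(\lambda)$ is the number of eigenvalues above $\lambda$ of
\[
W_T=\chi_TK^*E_TK\chi_T .
\]

For $X_T\in\mathcal H_T$ and $v\in\mathcal H$, write $X_T\rightsquigarrow v$ if
$\|X_T-J_Tw\|\to\|v-w\|$ for all $w\in\mathcal C$. Suppose that $Y_T$ are
uniformly bounded operators, $Y$ is bounded, and $Y_TJ_Tw\rightsquigarrow Yw$ for
all $w\in\mathcal C$. Approximating $v$ by elements of $\mathcal C$ shows that
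$X_T\rightsquigarrow v$ implies $Y_TX_T\rightsquigarrow Yv$. This applies in
three cases:
\begin{itemize}
\item $Y_T=Y=K$ or $K^*$, because these commute with delays.
\item $Y_T=\chi_T$ and $Y=I$, because $w(\Theta)$ is compact in $L^2(\R)$ and so
has uniformly small tails.
\item $Y_T=E_T$ and $Y=E$. Indeed, regularity gives
\[
\|E_TJ_Tv-J_Tw\|^2=\langle E_TJ_Tv,J_Tv\rangle
-2\operatorname{Re}\langle E_TJ_Tv,J_Tw\rangle+\|J_Tw\|^2\to\|Ev-w\|^2 .
\]
\end{itemize}
Regard $h_\eta\in L^2(\R)$ as a constant element of $\mathcal C$. The operator
$K\chi_T$ is Hilbert--Schmidt with columns $U_th_\eta$, $0<t\le T$. Hence, for
$m\ge1$,
\[
\frac1T\operatorname{tr}W_T^m
=\big\langle E_T(K\chi_TK^*E_T)^{m-1}J_Th_\eta,\,J_Th_\eta\big\rangle
\to\big\langle E(KK^*E)^{m-1}h_\eta,\,h_\eta\big\rangle=\tau(W^m).
\]
The last equality uses Lemma \ref{lem:dual}. It also uses that $KK^*$ acts as
$D(f)$, and that $\tilde h_\eta(f)$ is supported at $\xi=0$ with squared modulus
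$\gamma(f)$.

Thus the normalized eigenvalue distributions, weighted by $\lambda$, converge in
all moments on $[0,\|\gamma\|_\infty]$, and hence weakly. It follows that
\begin{equation}\label{eq:NT}
N_T(\lambda)\to N(\lambda)\quad\text{for all but countably many }\lambda>0 .
\end{equation}
Since $N_T\le f_s+M/T$, both integrals in \eqref{eq:wf} converge for each fixed
$\nu$. If $N\ne0$, the limiting power integral is continuous, unbounded and
strictly increasing where positive. So the water levels converge, and
$C_T\to\WF(N)$. If $N=0$, then $C_T\to0$ by \eqref{eq:dual}. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:ex}}\label{app:ex}

Take $f_1=1$, an irrational $g=g_1>2$, and $\mathcal S_\eta=1$. Let $H$ be smooth
and even, with $0\le H\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in
$[-1,1]$. Let $P_1$ be smooth and even, positive on $(-\frac12,\frac12)$ and zero
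elsewhere. For a smooth real function $z$ on $\R/\Z$, set
\[
S_1(f)=\sum_u\frac{H(f-ug)}{1+u^2},\qquad c_1^u=(1+u^2)\hat z(u).
\]
These have the required regularity, and $\Phi_1(f,t)=P_1(f)z(gt)$. So the $n$th
sample is either that of the unmodulated filter $P_1$, up to a nonzero factor, or
is erased. It is erased exactly when $z(ng)=0$.

Let $\alpha_TT$ be the number of unerased samples in $(0,T]$. Without erasures,
\eqref{eq:NT} gives $N_T(\lambda)\to1$ for $0<\lambda<1$, and no eigenvalue
exceeds $1$. Each erasure lowers the number of eigenvalues above $\lambda$ by at
most one, and $N_T\le\alpha_T$. Hence $N_T(\lambda)=\alpha_T+o(1)$ for
$0<\lambda<1$, and
\[
C_T=\tfrac12\alpha_T\log(1+P/\alpha_T)+o(1).
\]

We construct the zero set of $z$ by removing open arcs of total length less than
$\frac14$ from the circle, finitely many at each stage. At stage $k$, use
equidistribution to choose an integer $T_k>10T_{k-1}$ such that at least three
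quarters of the points $ng$, $1\le n\le T_k$, lie in the set that remains. Then
remove small arcs around the points $ng$ with $T_k<n\le10T_k$, avoiding the first
$T_k$ points. The final set is closed, so it is the zero set of a smooth function
$z$. We have $\alpha_{T_k}\le\frac14$ and $\alpha_{10T_k}\ge\frac9{10}$ for all
$k$. Therefore $C_T$ does not converge. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:opt}}\label{app:opt}

Call branch $i$ \emph{discrete} if $\Gamma_i=\delta_i\Z$, and write
$f_i=a_i\delta_i$ in that case. Otherwise call it \emph{dense}. Let $f_{\rm d}$ be
the total rate of the dense branches. Let $\rho_0$ be the function
\eqref{eq:rho} for the discrete branches alone. As in Corollary \ref{cor},
\begin{equation}\label{eq:split}
\rho_0(A)=\inf_{A'\subset A}\Big\{|A\setminus A'|
+\sum_{i\text{ discrete}}a_i|A'\md\delta_i|\Big\},\qquad
\rho(A)=\min\{|A|,\ \rho_0(A)+f_{\rm d}\}.
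\end{equation}

\subsection{Converse}

Let $A=\{\gamma>\lambda\}$, and suppose first that all branches are discrete. Take
$w\ne0$ in the range of $\one_{(\lambda,\infty)}(W)$, and put $v=\Pi D^{1/2}w$.
Then
\[
\langle Dv,v\rangle=\|Ww\|^2>\lambda\langle Ww,w\rangle=\lambda\|v\|^2,
\]
so $\one_Av\ne0$. Also $\one_Av\in\ran\Pi_A$. Lemma \ref{lem:tr} gives
$N(\lambda)\le\tau(\Pi_A)$.

For $A'\subset A$, let $\Pi^{(i)}_{A'}$ be the analogue of $\Pi_{A'}$ for branch
$i$ alone. Splitting each row shows that
$\Pi_A\le\one_{A\setminus A'}\vee\bigvee_i\Pi_{A'}^{(i)}$. The matrix
$\Pi_{A'}^{(i)}(f)$ is block diagonal over the cosets of $\delta_i\Z$. Each block
has rank at most $a_i$, and is zero if its frequencies avoid $A'$. By covariance,
$\tau(\Pi^{(i)}_{A'})$ is the integral over $[0,\delta_i)$ of the rank of the
block indexed by $\delta_i\Z$. It is thus at most $a_i|A'\md\delta_i|$. Lemma
\ref{lem:tr} now gives $N(\lambda)\le\rho_0(A)$. Condition (b) holds, so
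\eqref{eq:NT} applies at every phase.

In general, the dense branches add at most $f_{\rm d}T+M$ to the rank of $E_T$.
By eigenvalue interlacing, $\limsup_TN_T(\lambda)\le\rho_0(A)+f_{\rm d}$ for all
but countably many $\lambda$. Moreover, $W_T\le\chi_TK^*K\chi_T$. The moment
computation of Appendix \ref{app:cap} with $E_T=I$ shows that the counting
function of this last operator tends to $|A|$, again for all but countably many
$\lambda$. So $\limsup_TN_T\le N^*$ almost everywhere. Applying Fatou's lemma in
\eqref{eq:dual} for each fixed $\nu$ gives $\limsup_TC_T\le C^*$.

\subsection{Optimal Filter Banks}

All passbands below lie in $\{\gamma>0\}$. We absorb $\sqrt{\mathcal S_\eta}$ into
the prefilters and take $\mathcal S_\eta=1$. Order the frequencies by decreasing
$\gamma$, breaking ties by increasing $|f|$. This order is symmetric under
$f\mapsto-f$, and is a strict total order on almost every coset of $\Gamma$.

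\begin{lem}\label{lem:bank}
Consider unmodulated branches of rates $\delta_1,\dots,\delta_m$, with cut
function $\rho_0$. There is a symmetric set $B_0\subset\{\gamma>0\}$ with
$|B_0\cap\{\gamma>\lambda\}|=\rho_0(\{\gamma>\lambda\})$ for all $\lambda>0$. The
real filters
\[
S_i(f)=\one_{B_0}(f)\,e^{j\psi(f)\cdot i},\qquad\psi(f)=\frac f{1+f^2},\qquad
1\le i\le m,
\]
give $\Pi=\one_{B_0}$.
\end{lem}

\begin{IEEEproof}
Join each frequency $x$ to the $m$ \emph{outputs} $(i,\,x\md\delta_i)$. Call a
finite set of frequencies \emph{matchable} if its elements can be assigned
distinct neighbors. The matchable sets form a matroid \cite{EF}. By K\"onig's
theorem, the rank of a finite set $X$ is
\begin{equation}\label{eq:konig}
\operatorname{rk}X=\min_{X'\subset X}\big\{\#(X\setminus X')+\#\partial X'\big\},
\end{equation}
where $\partial X'$ is the set of neighbors of $X'$. A \emph{circuit} is a minimal
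unmatchable set, and each circuit lies in one coset of $\Gamma$.

We use two consequences. First, $\operatorname{rk}X$ is the number of elements of
$X$ that are not last, in our order, in any circuit contained in $X$. Second, if
$Z(X)$ is the union of the circuits in $X$, then $X'=Z(X)$ attains the minimum in
\eqref{eq:konig}. To see this, note that
$\operatorname{rk}X=\#(X\setminus Z)+\operatorname{rk}Z$. If a minimizer for $Z$
omitted an element, deleting that element would lower the rank of $Z$. This is
impossible for an element of a circuit, so $\operatorname{rk}Z=\#\partial Z$.

Let $B_0$ consist of the frequencies in $\{\gamma>0\}$ that are not last in any
circuit. It is symmetric. It is measurable, since membership involves only
countably many finite subsets of $x+\Gamma$. It contains no circuit, so all its
finite subsets are matchable.

Fix $A=\{\gamma>\lambda\}$, which is an initial segment of the order. We shall
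count elements of $X=A\cap(f+\Lambda)$, for large cubes $\Lambda\subset\Gamma$.
Suppose that a property of $x$ relative to a finite set $X\ni x$ has an indicator
$p(x,X)$. Suppose also that, for almost every $x\in A$, it equals a limit $p(x)$
as soon as $X$ contains a large enough finite part of $A\cap(x+\Gamma)$. Then
dominated convergence gives
\[
\frac1{\#\Lambda}\int_\R\sum_{x\in X}p(x,X)\dd f
=\frac1{\#\Lambda}\sum_{\xi\in\Lambda}\int_A
p\big(x,A\cap(x+\Lambda-\xi)\big)\dd x\to\int_Ap(x)\dd x,
\]
because most of the translates $\Lambda-\xi$ contain any given finite set.

By the first consequence, the average of $\operatorname{rk}X$ tends to
$|B_0\cap A|$. Now take $X'=X\cap A'$ for a fixed $A'\subset A$. Count each of its
neighbors in branch $i$ by the smallest element of $X'$ in the corresponding
class modulo $\delta_i$. Almost every class meets $A$ in a finite set, so this
property stabilizes. The average of $\#(X\setminus X')+\#\partial X'$ therefore
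tends to $|A\setminus A'|+\sum_i|A'\md\delta_i|$. By \eqref{eq:konig},
$|B_0\cap A|\le\rho_0(A)$.

The same limit holds for $X'=Z(X)$, with $A'$ the union of all circuits contained
in $A$, because $Z(X)$ increases to $A'\cap(x+\Gamma)$. For this choice
\eqref{eq:konig} is attained, and so $|B_0\cap A|=\rho_0(A)$. In particular
$|B_0|\le\sum_i\delta_i$, and the filters are in $L^2$.

It remains to compute $\Pi$. Take frequencies $f+\xi_1,\dots,f+\xi_n$ in $B_0$,
and the $n$ rows used by a matching of them. The corresponding minor of $F(f)$ is
a polynomial in the functions $z_l=e^{j\psi(f+\xi_l)}$. Distinct matchings
contribute distinct monomials, so this polynomial is nonzero (as in \cite{Edm}).

The functions $z_l$ are algebraically independent. Otherwise, take a relation
involving as few of them as possible, and let $z_n$ be one that occurs. It then
satisfies a monic equation whose coefficients are meromorphic at $f=-\xi_n+j$. So
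it grows at most polynomially near that point. But it has an essential
singularity there, a contradiction.

Each such minor is thus a nonzero analytic function of $f$, and there are
countably many of them. For almost every $f$, the columns with frequencies in
$B_0$ are therefore linearly independent, and the others are zero. This says that
$\Pi'=\one_{B_0}$, and Lemma \ref{lem:fin} finishes the proof.
\end{IEEEproof}

\subsection{Modulated Branches}

\begin{lem}\label{lem:rat}
Let $f_i=a\delta$ and $g_i=b\delta$, with $a,b\ge1$ coprime. Consider $a$
unmodulated branches of rate $\delta$, whose real filters are supported in a
symmetric set $B$ of finite measure. Branch $i$ can be designed so that its rows
span the same space as theirs.
\end{lem}

\begin{IEEEproof}
Take $P_i=\one_B$ and $c_i^u=1/(1+ju)$, which is a periodically repeated decaying
exponential. For almost every $f\in(0,\delta/2)$, the set
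$I=\{m\in\Z:f+m\delta\in B\}$ is finite. In the block of the coset $f+\delta\Z$,
the entry in row $l\in\Z/a\Z$ and column $m\in I$ is
\[
\sum_{n\equiv l\,(\mathrm{mod}\ a),\ n\equiv m\,(\mathrm{mod}\ b)}
\frac{S_i(f+n\delta)}{1+j(n-m)/b}.
\]
Fix $l$ and a class modulo $b$, and let $I'$ be the part of $I$ in that class.
Let $S_i$ be nonzero only at the first $\#I'$ nonnegative values of $n$ that
satisfy both congruences. The resulting square system has a Cauchy matrix, so it
is invertible. Different choices of $l$ and of the class involve different $n$.
We can therefore make the $a$ rows equal to those of the given filters.

Rescale the solution on each coset so that $\sum_n|S_i(f+n\delta)|\le1$. This
does not change the row space. Define $S_i$ on the opposite cosets by conjugate
symmetry. The construction is measurable in $f$, and $\Phi_i$ is continuous by
dominated convergence.
\end{IEEEproof}

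\begin{lem}\label{lem:irr}
If $g_i/f_i$ is irrational and $B$ is symmetric with $|B|\le f_i$, then branch $i$
can be designed so that its row projection is $\one_B$.
\end{lem}

\begin{IEEEproof}
Write $r=f_i$, $g=g_i$ and $B^+=B\cap(0,\infty)$. We construct integers
$0<u_1<u_2<\cdots$ and disjoint sets $B_k$ covering almost all of $B^+$, with two
properties:
\begin{enumerate}
\item[(i)] the map $x\mapsto x+u_kg\md r$, $x\in B_k$, is one-to-one from
$\bigcup_kB_k$ into the half circle $(0,r/2)$;
\item[(ii)] $x+(u_k-u)g\notin B$ whenever $x\in B_k$ and
$u\in\{\pm u_1,\dots,\pm u_{k-1},-u_k\}$.
\end{enumerate}
Let $I_1,I_2,\dots$ list each interval $[nr,(n+1)r)$ infinitely often. At step
$k$, let $X$ be the part of $B^+\cap I_k$ not yet used, and let $Y$ be the unused
part of the half circle. Then $|Y|\ge|X|$. The measure of
$\{x\in X:x+u_kg\md r\in Y\}$ is a continuous function of $u_kg\md r$, with mean
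$|X||Y|/r$. The measure of the points of $I_k$ that violate (ii) tends to zero as
$u_k\to\infty$, because $|B|<\infty$. By equidistribution we can choose $u_k$ and
$B_k\subset X$ with $|B_k|\ge|X|^2/(2r)$. Since $\sum_k|B_k|<\infty$, every
interval is exhausted up to a null set.

Take $P_i=\one_B$, and let $S_i$ be the indicator of
$\bigcup_k\pm(B_k+u_kg)$. Set $c_i^{\pm u_k}=10^{-k^2}$, with all other
coefficients zero. By (i), the support of $S_i$ has at most one point in each
class modulo $r$. By (ii), the row of the output $x+u_kg$, for $x\in B_k$, maps a
spectrum $R$ supported in $B$ to
\[
10^{-k^2}\Big(R(x)+\sum_{l>k}10^{k^2-l^2}\sum_\pm R\big(x+(u_k\pm u_l)g\big)\Big).
\]
The mirror image holds for $x\in-B_k$. After normalization, these rows form a
matrix $I+\Delta$ on the square-summable vectors supported in $B$. Here $\Delta$
is a sum of weighted partial shifts, and
$\|\Delta\|\le4\sum_{k<l}10^{k^2-l^2}<1$. So $F$ has no nonzero null vector
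supported in $B$.
\end{IEEEproof}

\subsection{Achievability}

Replace each discrete branch by $a_i$ unmodulated branches of rate $\delta_i$. By
\eqref{eq:split}, this does not change $\rho_0$. Apply Lemma \ref{lem:bank} to
obtain $B_0$, and realize the resulting bank by Lemma \ref{lem:rat}. Let
$B_{\rm d}$ be the initial segment of $\{\gamma>0\}\setminus B_0$ of measure
$f_{\rm d}$, or all of that set if it is smaller. Split $B_{\rm d}$ into
symmetric sets of measure at most $f_i$, one for each dense branch, and apply
Lemma \ref{lem:irr}.

The complete sampler has $\Pi=\one_B$, where $B=B_0\cup B_{\rm d}$. By
\eqref{eq:split},
\[
N(\lambda)=|B\cap\{\gamma>\lambda\}|=N^*(\lambda).
\]
Its null space is spanned by coordinate vectors, so $\Pi'=\Pi$. Every phase is
therefore regular by Lemma \ref{lem:Q}, and the capacity is $C^*$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:loss}}\label{app:loss}

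\subsection{Reduction to Sets}

By scaling, let $f_s=1$. Suppose that a random choice of rates, independent of
$A$, satisfies
\begin{equation}\label{eq:goal}
\E\big[|A|-\rho(A)\big]\le\epsilon|A|\qquad\text{whenever }|A|\le1 .
\end{equation}
Choose nested sets $A_\lambda\subset\{\gamma>\lambda\}$ of measure
$\min\{|\{\gamma>\lambda\}|,1\}$, and let $\nu$ be the water level of
$C_{\rm u}$. Since $\rho(A_\lambda)\le|A_\lambda|$, the water level of the
function $\lambda\mapsto\rho(A_\lambda)$ is at least $\nu$. Hence
\[
\E C^*\ge\frac12\int_{1/\nu}^\infty\E\rho(A_\lambda)\frac{\dd\lambda}\lambda
\ge(1-\epsilon)C_{\rm u},
\]
and the loss is at most $\epsilon$.

Conversely, suppose that a symmetric set $B$ of measure $1$ has
$\rho(B)\le1-\epsilon$ for all admissible rates. For $\gamma=\one_B$ we have
$C^*=\frac\rho2\log(1+P/\rho)$ and $C_{\rm u}=\frac12\log(1+P)$. Letting
$P\to\infty$ shows that the worst-case loss is at least $\epsilon$.

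Fix $A$ with $|A|=a\le1$, and define the $1/t$-periodic functions
\[
n_t(f)=t^{-1}\#\big(A\cap(f+\Z/t)\big),\qquad\Delta_t=n_t-a .
\]
Write $\langle\cdot\rangle$ for the mean over a period. By Poisson summation,
$\Delta_t$ has Fourier series
$\sum_{k\ne0}\widehat{\one_A}(kt)e^{j2\pi ktf}$. Let $0\le w\le w_0$ be a weight
supported in $[t_0,t_1]\subset(0,\infty)$, and put
$m(s)=\sum_{k\ge1}w(|s|/k)/k$. Then $m\le m_0:=w_0(1+\ln(t_1/t_0))$. Substituting
$s=kt$ shows that
\[
\int\langle\Delta_t^2\rangle w(t)\dd t=\int m\,|\widehat{\one_A}|^2,
\]
and that $\int\Delta_tw(t)\dd t$ has Fourier transform $m\widehat{\one_A}$ as a
tempered distribution. By Plancherel's theorem,
\begin{equation}\label{eq:moments}
\int\langle\Delta_t^2\rangle w(t)\dd t\le m_0a,\qquad
\Big\|\int\Delta_tw(t)\dd t\Big\|_{L^2(\R)}\le m_0\sqrt a .
\end{equation}

\subsection{Equal Rates}

For $M$ branches of rate $1/t$, with $t\ge M$, formula \eqref{eq:equal} gives
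\begin{equation}\label{eq:over}
a-\rho(A)=\big\langle(\Delta_t+a-M/t)^+\big\rangle .
\end{equation}

\emph{Upper bound.} Let $\kappa=M^{-1/3}$, and draw $t$ uniformly from
$[M,(1+\kappa)M]$. By \eqref{eq:moments},
$\E\langle\Delta_t^2\rangle\le2a\kappa^2$. If $a\ge\frac14$, use
$a-M/t\le\kappa$ to bound the expectation of \eqref{eq:over} by
$\kappa+\kappa\sqrt{2a}\le7a\kappa$. If $a<\frac14$, the integrand is at most
$(\Delta_t-\frac14)^+\le\Delta_t^2$, and the expectation is at most $2a\kappa^2$.
So \eqref{eq:goal} holds with $\epsilon=7M^{-1/3}$.

\emph{Lower bound.} Let $L=M^{2/3}$, and define
\[
p(t)=e^{-\pi(L^{-2}+jL^{-1})t^2},\qquad
u(t)=\operatorname{Re}p(t-M)+\operatorname{Im}p(t/2-M).
\]
The inverse Fourier transforms of $p$ and $\bar p$ are bounded in modulus by
$\sqrt L\,e^{-\pi f^2/2}$. Define a real even function $b$ by
\[
\hat b(t)=e^{-4\pi t^2}+\frac{u(t)+u(-t)}{12\sqrt L}.
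\]
Then $|b(f)-\frac12e^{-\pi f^2/4}|\le\frac12e^{-\pi f^2/2}$, so $0\le b\le1$. Since
$|p(t)|=e^{-\pi t^2/L^2}$, we have $\int b=1+o(1/M)$. For the same reason,
uniformly for $t\in[M,M+L]$,
\[
\hat b(t)+j\,\hat b(2t)=\frac{p(t-M)}{12\sqrt L}+o(1/M).
\]

Partition the line symmetrically into very short intervals $I$, and keep a subset
of measure $\int_Ib$ of each, again symmetrically. As the intervals shrink, the
Fourier transform of this set tends to $\hat b$ uniformly on compact sets.
Adjusting it by a set of measure $o(1/M)$, we obtain a symmetric $B$ with $|B|=1$
and
\[
\max\big\{|\widehat{\one_B}(t)|,|\widehat{\one_B}(2t)|\big\}\ge cM^{-1/3}
\qquad(M\le t\le M+L)
\]
for an absolute constant $c>0$. For these $t$, \eqref{eq:over} gives
\[
1-\rho(B)\ge\langle\Delta_t^+\rangle=\tfrac12\langle|\Delta_t|\rangle
\ge\tfrac c2M^{-1/3}.
\]
For $t>M+L$, we have $\rho(B)\le M/t\le1-\frac12M^{-1/3}$.

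\subsection{Arbitrary Rates}

\emph{Upper bound.} Assume that $M$ is even, leaving one branch unused otherwise.
Let
\[
f_{2l-1}=(1+\zeta_l)/M,\qquad f_{2l}=(1-\zeta_l)/M,
\]
with $\zeta_l$ independent and uniform on $[-\frac12,\frac12]$. Then
$\sum_if_i=1$, and each $t_i=1/f_i$ has density $M/t^2$ on $[2M/3,2M]$.

For $A'\subset A$ we have $|A'\md f_i|\ge\int_{A'}f_i/n_{t_i}$, because the
integrand is the reciprocal of the number of points of $A$ in the same class.
Therefore $\rho(A)\ge\int_A\min\{1,\sum_if_i/n_{t_i}\}$. Put
\[
\bar\Delta_t=\min\{n_t,2\}-a,\qquad Y=\sum_if_i\bar\Delta_{t_i}.
\]
The inequality $1/n\ge2-\min\{n,2\}$ gives
$\sum_if_i/n_{t_i}\ge2-a-Y\ge1-Y$. Hence
\begin{equation}\label{eq:Y}
\E[a-\rho(A)]\le\int_A(\E Y)^++\int_A\E|Y-\E Y| .
\end{equation}

Since $\bar\Delta_t\le\Delta_t$, we have $\E Y\le\int\Delta_tw(t)\dd t$ with
$w(t)=M^2/t^3\le27/(8M)$ on $[2M/3,2M]$. By \eqref{eq:moments} and the
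Cauchy--Schwarz inequality, the first term of \eqref{eq:Y} is at most $7.1a/M$.

For the second term, note that $n_t\bar\Delta_t^2\le2\Delta_t^2$. This is clear if
$n_t\le2$, and otherwise follows from $(n_t-a)/(2-a)\ge n_t/2$. Thus
\[
\int_A\bar\Delta_t^2=\langle n_t\bar\Delta_t^2\rangle\le2\langle\Delta_t^2\rangle .
\]
Applying \eqref{eq:moments} with $w=M/t^2\le9/(4M)$ gives
$\E\langle\Delta_{t_i}^2\rangle\le4.73a/M$. The pairs of rates are independent, so
\[
\int_A\operatorname{Var}Y\le2\sum_i\Big(\frac3{2M}\Big)^2\,\E\int_A\bar\Delta_{t_i}^2
\le\frac{43a}{M^2}.
\]
The second term of \eqref{eq:Y} is thus at most $6.6a/M$. So \eqref{eq:goal} holds
with $\epsilon=14/M$.

\emph{Lower bound.} We use the quadratic residue construction of \cite{GR}. Let
$k=4M$. Let $n$ be the least integer with $(k+1)^2(2/3)^n\le\frac14$, and let $R$
be the product of the first $n$ odd primes. Then $\log R=O(\log M\log\log M)$.
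The number of squares modulo $R$ is $\prod_{p\mid R}\frac{p+1}2\le(2/3)^nR$. So
the set
\[
\Omega=\bigcup_{m\in\Z}\ \bigcup_{l=0}^k
\Big(\frac{m^2-l^2}R+\Big[0,\frac{k+1}R\Big]\Big)\subset\R/\Z
\]
has measure at most $\frac14$.

Since $R$ is odd, any real $d$ can be written as $d\equiv2e/R+d'$ modulo $1$, with
$e\in\Z$ and $0\le d'<1/R$. The identity $e^2+2el=(e+l)^2-l^2$ shows that
\begin{equation}\label{eq:AP}
x+ld\in\Omega\quad\text{for all }0\le l\le k\text{ and all }x\in e^2/R+[0,1/R].
\end{equation}

The set $\{f\in[-1,1]:2Mf\md1\notin\Omega\cup-\Omega\}$ has measure at least $1$.
Let $B$ be a symmetric subset of measure exactly $1$. Take a rate
$r\in[1/(2M),1]$. Each class modulo $r$ has a representative $f\in[-1,-1+r)$, and
meets $[-1,1]$ only in points $f+lr$ with $0\le l\le k$. As $f$ varies, $2Mf$
covers an interval of length $2Mr\ge1$. So at least a fraction $1/(2R)$ of the
representatives have $2Mf$ in the arc that \eqref{eq:AP} provides for $d=2Mr$.
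Their classes miss $B$, and hence
\[
|B\md r|\le\Big(1-\frac1{2R}\Big)r .
\]
The branches of rate below $1/(2M)$ have total rate at most $\frac12$. Taking
$A'=B$ in \eqref{eq:rho} therefore gives $\rho(B)\le1-1/(4R)$ for all admissible
rates. This proves $\epsilon_M^{\rm any}\ge M^{-c_2\log\log M}$.
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Gal} R. G. Gallager, \emph{Information Theory and Reliable
Communication}. Wiley, 1968.
\bibitem{CEG} Y. Chen, Y. C. Eldar, and A. J. Goldsmith, ``Shannon meets Nyquist:
Capacity of sampled Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59,
no. 8, 2013; arXiv:1109.5415.
\bibitem{CGE} Y. Chen, A. J. Goldsmith, and Y. C. Eldar, ``Channel capacity under
sub-Nyquist nonuniform sampling,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8,
2014; arXiv:1204.6049.
\bibitem{KGEW} A. Kipnis, A. J. Goldsmith, Y. C. Eldar, and T. Weissman,
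``Distortion rate function of sub-Nyquist sampled Gaussian sources,'' \emph{IEEE
Trans. Inf. Theory}, vol. 62, no. 1, 2016.
\bibitem{SADE} N. Shlezinger, E. Abakasanga, R. Dabora, and Y. C. Eldar, ``The
capacity of memoryless channels with sampled cyclostationary Gaussian noise,''
arXiv:1902.09005.
\bibitem{RLH} A. Rosenthal, A. Linden, and M. Horowitz, ``Multi-rate asynchronous
sampling of sparse multi-band signals,'' arXiv:0807.1222.
\bibitem{Shu} M. A. Shubin, ``The spectral theory and the index of elliptic
operators with almost periodic coefficients,'' \emph{Russian Math. Surveys},
vol. 34, 1979.
\bibitem{GJLS} A. Y. Gordon, S. Jitomirskaya, Y. Last, and B. Simon, ``Duality and
singular continuous spectrum in the almost Mathieu equation,'' \emph{Acta Math.},
vol. 178, 1997.
\bibitem{Elek} G. Elek, ``On the analytic zero divisor conjecture of Linnell,''
\emph{Bull. London Math. Soc.}, vol. 35, 2003.
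\bibitem{LV} D. Lenz and I. Veseli\'c, ``Hamiltonians on discrete structures:
Jumps of the integrated density of states and uniform convergence,'' \emph{Math.
Z.}, vol. 263, 2009.
\bibitem{EF} J. Edmonds and D. R. Fulkerson, ``Transversals and matroid
partition,'' \emph{J. Res. Nat. Bur. Standards}, vol. 69B, 1965.
\bibitem{Edm} J. Edmonds, ``Systems of distinct representatives and linear
algebra,'' \emph{J. Res. Nat. Bur. Standards}, vol. 71B, 1967.
\bibitem{Lov} L. Lov\'asz, ``The matroid of a graphing,'' arXiv:2311.03868.
\bibitem{BIS} K. B\'erczi, A. Imolay, and \'A. Schweitzer, ``Measurable matroids:
Foundations and min--max theorems,'' arXiv:2608.16464.
\bibitem{AP} N. Alon and Y. Peres, ``Uniform dilations,'' \emph{Geom. Funct.
Anal.}, vol. 2, 1992.
\bibitem{GR} B. Green and I. Z. Ruzsa, ``On the arithmetic Kakeya conjecture of
Katz and Tao,'' \emph{Period. Math. Hungar.}, vol. 78, 2019.
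\bibitem{BCKKW} A. Bakshi, A. Conway, H. Koml\'os, W. Kuszmaul, and A. Westover,
``Lower bounds for linear hashing via arithmetic Kakeya,'' arXiv:2608.24866.
\end{thebibliography}

\end{document}
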